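# Analytic lattice cohomology of surface singularities via real cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ágoston and Némethi showed that the analytic lattice cohomology is an invariant of a normal surface singularity, and that for rational homology sphere links its Euler characteristic is the geometric genus. We give a short proof of both statements in their full generality. We evaluate the weight function on cycles with real coefficients, and then compare two resolutions by one explicit map and straight-line homotopies.

The same argument gives the analytic Reduction Theorem. It also weakens the hypothesis on the resolution graph: only circuits of non-rational curves matter.

## 1. Introduction

**1.1.** Many invariants of a complex normal surface singularity $(X,o)$, topological and analytic alike, are computed on a resolution $\phi:\widetilde X\to X$. Lattice cohomology provides one of each kind. In both cases a weight function on the lattice of exceptional cycles defines a tower of cubical complexes $S_n\subset S_{n+1}$. Their cohomology groups form a graded $\mathbb Z[U]$-module, and their connected components form a graded root.

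The topological theory [N1, N2] uses the Riemann–Roch function and categorifies the Seiberg–Witten invariant of the link [N3]. The analytic theory of Ágoston and Némethi [AN1] uses the weight $\mathfrak h(l)-h^1(\mathcal O_l)$, where $\mathfrak h$ is the Hilbert function of the divisorial filtration. We write $\mathbb H^*_{an}(\phi)$ and $\mathfrak R_{an}(\phi)$ for the resulting module and root. The main theorem of [AN1, §§4.2–4.5] consists of the following statements.

- If the resolution graph is a tree, with arbitrary genera, then $\mathbb H^*_{an}(\phi)$ and $\mathfrak R_{an}(\phi)$ do not depend on $\phi$.
- For any graph, $\mathfrak R_{an}(\phi)$ does not depend on $\phi$, and $\mathbb H^q_{an}(\phi)$ is the same for all $\phi$ whose graph has no circuit shorter than $q+2$.
- If all exceptional curves are rational, for instance if the link is a rational homology sphere, then the Euler characteristic is the geometric genus $p_g$. The same holds along every increasing path.

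**1.2.** The known proofs of independence add one coordinate at a time and study the fibers of a projection. In [AN1] one blows up a single point and lifts the cubes of $S_n$ individually. At an intersection point of two curves there are two candidate lifts and three cases. A Čech or quasifibration argument then assembles the fibers. The higher dimensional version [AN2] also treats one blow-up at a time.

Némethi and Schefler [NS] recently proved a general Independence Theorem for valuative filtrations of modules. They add the valuations one by one and apply Quillen's fiber theorem or quasifibrations. For curves of positive genus their invariant can differ from that of [AN1], see Example 3.6.1.

This suggests a question: *can the homotopy equivalence be written down directly?*

**1.3.** It can. Suppose first that all exceptional curves are rational. For a **real** cycle $x\ge0$, let $F(x)$ be the space of functions vanishing to order at least $x$, and let $G(x)$ be the space of 2-forms with poles of order at most $x$. By Lemma 3.2.1,
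$$S_n=\{x:\ \operatorname{codim}F(x)-\dim G(x)/G(0)\le n\}.$$
Let $\pi$ be any sequence of blow-ups, and let $S'_n$ be the tower of $\phi\circ\pi$. The spaces $F$ and $G$ are unchanged by $\pi^*$ and can only grow under $\pi_*$. For a fixed function or form, membership in $F$ or $G$ is a convex condition on the cycle. Hence the segment from $x'\in S'_n$ to $\pi^*\pi_*x'$ stays in $S'_n$, and $\pi^*S_n$ is a deformation retract of $S'_n$.

This proves independence for rational homology sphere links. Curves of positive genus need a small modification of $\pi^*$, which we give in 3.3.

**1.4.** Several ingredients come from earlier work. The formula of Lemma 3.2.1 appears in the proof of [AN1, Theorem 5.2.1], where it is obtained by induction and used for the Euler characteristic. We prove it directly and base the independence on it as well. Multiplying a function by a form to bound a pole order is an idea of [AN1], and the minimal orders $\mu_u$ used below occur in their proof of the Reduction Theorem. In our setting, the weight function of [NS] is the restriction of our real weight function to half-integral cycles. What we add is the use of all real cycles, their convexity, and the resulting explicit homotopy inverse. No result of [AN1, AN2, NS] is assumed.

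**1.5.** Section 2 contains the definitions and the two classical analytic facts that we need. The main theorem is proved in 3.1–3.4. The last two subsections are complements: 3.5 deduces the Reduction Theorem, and 3.6 shows that the hypotheses cannot be omitted.

## 2. Preliminaries

### 2.1. Weighted cubes and their cohomology [N1, N2]

Let $L=\mathbb Z^{\mathcal V}$ have the finite basis $\{E_v\}_{v\in\mathcal V}$, and put $E_I=\sum_{v\in I}E_v$. Inequalities, minima, $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ are taken coordinatewise. A *cube* is a box $[l,l+E_I]$ with $l\in L_{\ge0}$ and $I\subset\mathcal V$. The smallest cube containing $x\in\mathbb R^{\mathcal V}_{\ge0}$ is $\square_x=[\lfloor x\rfloor,\lceil x\rceil]$.

Let $w:L_{\ge0}\to\mathbb Z$ be bounded below. The weight $w(\square)$ of a cube is the largest weight of its vertices, and $S_n$ is the union of the cubes of weight at most $n$. Thus $x\in S_n$ if and only if $w(\square_x)\le n$. For a union of cubes $T$ set
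$$\mathbb H^q(T,w)=\bigoplus_n H^q(S_n\cap T,\mathbb Z).$$
The $n$-th summand has degree $2n$, and $U$ acts by restriction. The *graded root* has the components of $S_n\cap T$ as its vertices of degree $n$, and its edges record the inclusions between consecutive levels.

With $m=\min w|_{T\cap L}$, the *Euler characteristic* is
$$eu\,\mathbb H^*(T,w)=-m+\sum_{n\ge m}\sum_q(-1)^q\operatorname{rank}\widetilde H^q(S_n\cap T,\mathbb Z).$$
Suppose that $T$ is finite and contractible, and take $N\ge\max w|_{T\cap L}$. Counting cells gives the formula of [N3]:
$$eu\,\mathbb H^*(T,w)=-N+\sum_{n=m}^{N-1}\chi(S_n\cap T)=-\sum_{\square\subset T}(-1)^{\dim\square}\,w(\square).\tag{2.1.1}$$
Indeed, each cube is counted $N-w(\square)$ times, and $\chi(T)=1$.

### 2.2. Functions and forms on a resolution

Fix a small Stein representative $X$ and a good resolution $\phi:\widetilde X\to X$. The exceptional curve $E=\sum_{v\in\mathcal V}E_v$ has normal crossings, and each $E_v$ is smooth, of genus $g_v$. Let $\Gamma$ be the dual graph. The spaces
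$$\mathcal O=H^0(\widetilde X,\mathcal O_{\widetilde X}),\qquad \Omega=H^0(\widetilde X\setminus E,\Omega^2_{\widetilde X}),\qquad \Omega_0=H^0(\widetilde X,\Omega^2_{\widetilde X})$$
do not depend on $\phi$.

The first fact we need is Laufer's duality, which rests on Serre duality and Grauert–Riemenschneider vanishing [La, GR]. The forms in $\Omega$ are meromorphic along $E$, and
$$\dim\Omega/\Omega_0=p_g,\qquad \dim H^0(\widetilde X,\Omega^2_{\widetilde X}(l))/\Omega_0=h^1(\mathcal O_l)\quad(l\in L_{\ge0}).\tag{2.2.1}$$
The second is the genus formula for nodal curves:
$$h^1(\mathcal O_{E_I})=\sum_{v\in I}g_v\quad\text{if $I$ spans a forest in $\Gamma$.}\tag{2.2.2}$$

## 3. The analytic lattice cohomology

### 3.1. The weight function, independence of the rectangle

Let $\nu_v$ denote the order of a function or a form along $E_v$. For $x\in\mathbb R^{\mathcal V}_{\ge0}$ set
$$F(x)=\{f\in\mathcal O:\nu_v(f)\ge x_v\ \text{ for all } v\},\qquad G(x)=\{\omega\in\Omega:\nu_v(\omega)\ge-x_v\ \text{ for all } v\},$$
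$$W(x)=\dim\mathcal O/F(x)-\dim G(x)/\Omega_0 .$$
Both dimensions are finite. As $x$ grows, $F(x)$ decreases and $G(x)$ increases. Since orders are integers, $F(x)=F(\lceil x\rceil)$ and $G(x)=G(\lfloor x\rfloor)$. We will often use that enlarging $F$ and $G$ cannot increase $W$.

Let $w$ be the restriction of $W$ to $L_{\ge0}$, and put $\mathfrak h(l)=\dim\mathcal O/F(l)$. By (2.2.1), $w(l)=\mathfrak h(l)-h^1(\mathcal O_l)$, which is the weight function of [AN1]. On the whole quadrant it defines $S_n=S_n(\phi)$, $\mathbb H^*_{an}(\phi)$ and $\mathfrak R_{an}(\phi)$.

From now on, $c\in L_{\ge0}$ is any cycle with $h^1(\mathcal O_c)=p_g$, or equivalently $G(c)=\Omega$. In [AN1] this condition is written $c\ge Z_{coh}$.

**Lemma 3.1.1.** *The space $S_n\cap[0,c]$ is a deformation retract of $S_n$. Hence every such rectangle $[0,c]$ computes $\mathbb H^*_{an}(\phi)$ and $\mathfrak R_{an}(\phi)$.*

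*Proof.* We have $G(\min\{l,c\})=G(l)\cap G(c)=G(l)$. So $w(l')\le w(l)$ whenever $\min\{l,c\}\le l'\le l$.

Let $x\in S_n$, let $z$ lie on the segment from $x$ to $\min\{x,c\}$, and let $l'$ be a vertex of $\square_z$. Replace $l'_v$ by $\lceil x_v\rceil$ for each $v$ with $x_v>c_v$. This gives a vertex $l$ of $\square_x$ with $\min\{l,c\}\le l'\le l$. Thus $w(l')\le n$, and the segment lies in $S_n$. ∎

### 3.2. The weight of a cube

**Lemma 3.2.1.** *If $g_v=0$ for all $v\in I$, then $w([l,l+E_I])=\mathfrak h(l+E_I)-h^1(\mathcal O_l)$.*

*Proof.* Every vertex $l+E_J$ satisfies $F(l+E_J)\supset F(l+E_I)$ and $G(l+E_J)\supset G(l)$. It suffices to find $J\subset I$ for which both inclusions are equalities.

Choose $J$ minimal with $F(l+E_J)=F(l+E_I)$. Let $\omega\in G(l+E_J)$ and $v\in J$. By minimality there is $f\in F(l+E_J-E_v)$ with $\nu_v(f)=l_v$. Then $f\omega\in G(E_v)$, and $G(E_v)=\Omega_0$ by (2.2.1) and (2.2.2). Hence $\nu_v(\omega)\ge-l_v$. This holds for all $v\in J$, so $\omega\in G(l)$. ∎

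Put $\mathcal V_+=\{v:g_v>0\}$. Let $Y(x)$ be the set of points obtained from $x$ by rounding each coordinate in $\mathcal V_+$ up or down and keeping the other coordinates. For $y\in Y(x)$ the lemma says that $w(\square_y)=W(y)$. These cubes $\square_y$ are faces of $\square_x$, and together they contain all its vertices. Therefore
$$x\in S_n\iff W(y)\le n\ \text{ for all }y\in Y(x).\tag{3.2.2}$$

### 3.3. Independence of the resolution

Let $\lambda(\phi)$ be the length of the shortest circuit of $\Gamma$ with all its vertices in $\mathcal V_+$. Two curves meeting twice form a circuit of length 2, and always $\lambda(\phi)\ge2$. If there is no such circuit, for instance if $\Gamma$ is a tree, put $\lambda(\phi)=\infty$.

**Theorem 3.3.1.** *Let $\phi_1,\phi_2$ be good resolutions of a normal surface singularity, and let $\lambda=\min\{\lambda(\phi_1),\lambda(\phi_2)\}$.*

*(a) If $\lambda=\infty$, there are homotopy equivalences $S_n(\phi_1)\to S_n(\phi_2)$ commuting with the inclusions. In particular $\mathbb H^*_{an}(\phi_1)\cong\mathbb H^*_{an}(\phi_2)$ as graded $\mathbb Z[U]$-modules.*

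*(b) In all cases $\mathfrak R_{an}(\phi_1)\cong\mathfrak R_{an}(\phi_2)$, and $\mathbb H^q_{an}(\phi_1)\cong\mathbb H^q_{an}(\phi_2)$ as graded $\mathbb Z[U]$-modules for $q\le\lambda-2$.*

*Proof.* Any two good resolutions are dominated by a third. So it suffices to compare $\phi$ with $\phi'=\phi\circ\pi$, where $\pi$ is a sequence of point blow-ups and $\lambda=\lambda(\phi)$. Objects attached to $\phi'$ carry a prime.

**The projection.** Write a real cycle of $\phi'$ as $(x,t)$, where $x$ lists the coefficients of the strict transforms and $t=(t_u)_u$ those of the new curves. Then $\pi_*(x,t)=x$, and
$$F'(x,t)\subset F(x),\qquad G'(x,t)\subset G(x).\tag{3.3.2}$$
The new curves are rational, so $Y'(x,t)=Y(x)\times\{t\}$. Hence $\pi_*(S'_n)\subset S_n$ by (3.2.2).

If $I\subset\mathcal V$ spans a forest in $\Gamma$, it also does so in $\Gamma'$. By (2.2.1) and (2.2.2), both sides of $G'(E_I,0)\subset G(E_I)$ then have dimension $\sum_{v\in I}g_v$ modulo $\Omega_0$. For such $I$ we conclude that
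$$\text{the forms in $G(E_I)$ have no poles along the new curves.}\tag{3.3.3}$$

Put $I(x)=\{v\in\mathcal V_+:x_v\notin\mathbb Z\}$. Let $T_n\subset S_n$ and $T'_n\subset S'_n$ be the subcomplexes defined by $|I(x)|<\lambda$. On them $I(x)$ spans a forest in $\Gamma$. We construct a homotopy inverse of $\pi_*:T'_n\to T_n$.

**The inverse map.** For a new curve $u$ and $l\in L_{\ge0}$ let
$$\mu_u(l)=\min\{\nu_u(f):f\in F(l)\}.$$
This is nondecreasing in $l$. Extend it multilinearly over each cube. The extension is continuous and satisfies $\mu_u(\lfloor z\rfloor)\le\mu_u(z)\le\mu_u(\lceil z\rceil)$. Write $\mu=(\mu_u)_u$.

Define continuous self-maps $\alpha,\beta$ of $\mathbb R^{\mathcal V}_{\ge0}$ as follows. They fix the coordinates outside $\mathcal V_+$. On a coordinate in $\mathcal V_+$ they act by
$$\alpha(k+s)=k+\min\{2s,1\},\qquad \beta(k+s)=k+\max\{2s-1,0\}\qquad(k\in\mathbb Z,\ 0\le s\le1).$$
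Clearly $\alpha x\in\square_x$. In each coordinate of $\mathcal V_+$ either $\beta=k$ or $\alpha=k+1$, so
$$\beta x\le y\le\beta x+E_{I(x)}\quad\text{for all }y\in Y(\alpha x).\tag{3.3.4}$$
Set
$$\sigma(x)=(\alpha x,\tau(x)),\qquad\text{where }\ \tau(x)=\mu(\beta x).$$

We claim that if $|I(x)|<\lambda$ and $y\in Y(\alpha x)$, then
$$F'(y,\tau(x))=F(y),\qquad G'(y,\tau(x))=G(y).\tag{3.3.5}$$
Put $z=\beta x$ and fix a new curve $u$. If $f\in F(y)$, then $f\in F(\lceil z\rceil)$ by (3.3.4), so $\nu_u(f)\ge\mu_u(\lceil z\rceil)\ge\mu_u(z)$.

If $\omega\in G(y)$, then $\omega\in G(\lfloor z\rfloor+E_{I(x)})$ by (3.3.4). Choose $f\in F(\lfloor z\rfloor)$ with $\nu_u(f)=\mu_u(\lfloor z\rfloor)$. Then $f\omega\in G(E_{I(x)})$, and (3.3.3) gives $\nu_u(\omega)\ge-\mu_u(\lfloor z\rfloor)\ge-\mu_u(z)$. This proves (3.3.5).

**The homotopies.** If $x\in T_n$, then $\alpha x\in\square_x\subset T_n$. Hence $\sigma(x)\in T'_n$ by (3.2.2) and (3.3.5). The segment from $x$ to $\pi_*\sigma(x)=\alpha x$ lies in $\square_x$, so $\pi_*\sigma\simeq\mathrm{id}$.

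If $(x,t)\in T'_n$, move it along the two segments
$$(x,t)\ \longrightarrow\ (\alpha x,t)\ \longrightarrow\ (\alpha x,\tau(x))=\sigma\pi_*(x,t).$$
The first lies in $\square_{(x,t)}\subset T'_n$. Let $(\alpha x,t')$ be a point of the second, and let $y\in Y(\alpha x)$. By (3.3.2) and (3.3.5), each element of $F'(y,t)$ also lies in $F'(y,\tau(x))$. The defining inequalities are linear, so it lies in $F'(y,t')$. The same holds for $G'$. Thus $W'(y,t')\le W'(y,t)\le n$, and the second segment lies in $T'_n$ by (3.2.2). Hence $\sigma\pi_*\simeq\mathrm{id}$.

**Conclusion.** Neither $\pi_*$ nor $\sigma$ depends on $n$. If $\lambda=\infty$, then $T_n=S_n$ and $T'_n=S'_n$, which gives (a). In general $T_n$ and $T'_n$ contain the $(\lambda-1)$-skeleta of $S_n$ and $S'_n$. So $\pi_*:S'_n\to S_n$ induces a bijection on components and isomorphisms on $H^q$ for $q\le\lambda-2$. This gives (b). ∎

**Remark 3.3.6.** Since $\lambda(\phi)$ is at least the length of the shortest circuit of $\Gamma$, the theorem contains the first two statements of 1.1. Moreover, every singularity has a resolution with $\lambda(\phi)=\infty$: blow up the points where two non-rational curves meet. Such a resolution computes the invariants $\mathbb H^q_{an,0}(X,o)$ of [AN1] for all $q$ at once. For graphs with circuits, the resolution required in [AN1] depends on $q$.

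### 3.4. The Euler characteristic

An *increasing path* from $0$ to $c$ is a union of edges $[x_i,x_{i+1}]$, $0\le i<r$, with $x_0=0$, $x_r=c$ and $x_{i+1}=x_i+E_{v(i)}$.

**Theorem 3.4.1.** *Assume that $g_v=0$ for all $v$. Then $eu\,\mathbb H^*_{an}(\phi)=p_g$. Likewise, $eu\,\mathbb H^*(\gamma,w)=p_g$ for every increasing path $\gamma$ from $0$ to $c$.*

*Proof.* Let $T$ be $[0,c]$ or $\gamma$. By (2.1.1) and Lemma 3.2.1,
$$eu\,\mathbb H^*(T,w)=\sum_{\square=[a,b]\subset T}(-1)^{\dim\square}\big(h^1(\mathcal O_a)-\mathfrak h(b)\big).$$
Fix $a\ne c$. The cubes of $T$ with lowest vertex $a$ are the cubes $[a,a+E_I]$, where $I$ runs over all subsets of a nonempty set. This set is $\{v:a_v<c_v\}$ for the rectangle, and the direction of the next step for the path. So the terms $h^1(\mathcal O_a)$ cancel. Symmetrically, the terms $\mathfrak h(b)$ cancel for each $b\ne0$. What remains is $h^1(\mathcal O_c)-\mathfrak h(0)=p_g$. ∎

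This completes the proof of the main theorem.

### 3.5. The Reduction Theorem

Assume that $g_v=0$ for all $v$. Following [AN1], call $\overline{\mathcal V}\subset\mathcal V$ a *$B_{an}$-set* if every $\omega\in\Omega$ with $\nu_v(\omega)\ge-1$ for all $v\in\overline{\mathcal V}$ belongs to $\Omega_0$. Split the coordinates accordingly, write $c=(\bar c,c^*)$, and put $\bar w(\bar l)=\mathfrak h(\bar l,0)-h^1(\mathcal O_{(\bar l,c^*)})$.

**Theorem 3.5.1** ([AN1, §4.6])**.** *If $\overline{\mathcal V}$ is a $B_{an}$-set, then $\mathbb H^*([0,\bar c],\bar w)\cong\mathbb H^*_{an}(\phi)$.*

*Proof.* Define $\bar F,\bar G,\bar W$ as in 3.1, imposing only the conditions indexed by $\overline{\mathcal V}$. Then $\bar F(\bar l)=F(\bar l,0)$, and $\bar G(\bar l)=G(\bar l,c^*)$ because $G(c)=\Omega$. So $\bar w$ is the restriction of $\bar W$ to the lattice.

We have $\bar G(\bar c)=\Omega$, and $\bar G(E_v)=\Omega_0$ for $v\in\overline{\mathcal V}$. These are the only properties of the resolution used in Lemmas 3.1.1 and 3.2.1, so both lemmas hold for $\bar F,\bar G$. Now apply the proof of Theorem 3.3.1 with $\mathcal V_+=\emptyset$, taking $\mathcal V\setminus\overline{\mathcal V}$ as the new curves. It needs (3.3.3) only for $I=\emptyset$, and this holds because $\bar G(0)=\Omega_0$. ∎

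### 3.6. Examples

**Example 3.6.1.** On the minimal resolution of a simple elliptic singularity, $E$ is an elliptic curve, $p_g=1$, and we may take $c=E$. Here $w(0)=w(E)=0$, while $W(E/2)=1$. So the rounding in (3.2.2) is needed. Also $eu\,\mathbb H^*_{an}(\phi)=0\neq p_g$, whereas the invariant of [NS] has Euler characteristic $p_g$.

**Example 3.6.2.** If $\lambda(\phi)<\infty$, a blow-up can change $\mathbb H^*_{an}(\phi)$. Let $f_1,f_2,f_3$ define smooth plane cubics with nodal union, and let $f_{10}$ be a form of degree 10 that vanishes at no node. Blowing up the origin of $X=\{f_1f_2f_3+f_{10}=0\}\subset\mathbb C^3$ gives a good resolution $\phi$, whose exceptional curves $E_1,E_2,E_3$ are the three cubics. Let $\phi'$ be obtained by blowing up a point of $E_1\cap E_2$.

We have $\Omega=\mathcal O\omega_0$, where $\omega_0$ has a pole of order 7 along each $E_i$ and of order 13 along the new curve. We work in the rectangles with corners $7E$ and $(7E,14)$, and show that $\chi(S'_n)>\chi(S_n)$ for $n=39-p_g$.

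For a lattice point $l$ we have $F'(l,t)=F(l)$ if $t\le l_1+l_2$, and $G'(l,t)=G(l)$ if $t\ge l_1+l_2-1$. So $w'(l,t)$ first decreases weakly to $w(l)$ and then increases weakly. Hence, for a cube $\square\subset S_n$, the integers $t$ with $\square\times\{t\}\subset S'_n$ form an interval. Say that $\square$ *lifts* if this interval is nonempty. Then $\chi(S'_n)$ is the sum of $(-1)^{\dim\square}$ over the cubes that lift.

Let $[a,b]\subset S_n$ have dimension at most 2, and put $t=a_1+a_2$. Unless $b=a+E_1+E_2$, the cube lifts at height $t$. In the remaining case, height $t$ works for the vertices other than $b$, and height $t+1$ for those other than $a$. Moreover,
$$F'(a,t+1)\supset F(a+E_1)+F(a+E_2),\qquad G'(b,t)\supset G(a+E_1)+G(a+E_2),$$
while $F'(b,t)$ and $G'(a,t+1)$ are the corresponding intersections. Therefore $w'(a,t+1)+w'(b,t)\le w(a+E_1)+w(a+E_2)\le2n$, and one of the two heights works.

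It remains to find a 3-cube of $S_n$ that does not lift. The ideal $F(3E+E_J)$ consists of the functions of order at least 3 whose cubic part is divisible by every $f_j$ with $j\in J$. Its codimension is $10,19,20,20$ for $|J|=0,1,2,3$. Since $w(l)=\mathfrak h(l)+\mathfrak h(7E-l)-p_g$, the cube $[3E,4E]$ has weight $n$, attained at both $3E+E_3$ and $4E-E_3$.

Along the new curve, $f_3\in F(3E+E_3)$ has order 6, and $f_3\omega_0\in G(4E-E_3)$ has a pole of order 7. So the first vertex requires $t\le6$ and the second requires $t\ge7$. The cube does not lift.
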